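\documentclass[a4paper,11pt]{article}

\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\rmP}{\mathbb{P}}
\newcommand{\rmE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\floor}[1]{{\lfloor #1\rfloor}}
\newcommand{\ceil}[1]{{\lceil #1\rceil}}
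\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\bar}{\overline}

\title{The Gaussian third-order term in the maximal displacement of a branching random walk in a time-inhomogeneous random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a branching random walk whose reproduction law is resampled independently at each generation. Mallein and Mi\l{}o\'s showed that its maximum at time $n$ is a random walk driven by the environment, minus $\phi\log n$, plus an error $o_\P(\log n)$. We identify the next term. It is Gaussian, of order $\sqrt{\log n}$, and non-degenerate whenever the disorder changes the logarithmic correction. This holds under weaker assumptions than theirs, provided $\phi\log n$ is adjusted by an explicit deterministic quantity, and we determine exactly when the adjustment can be omitted. If the environment has $2+\delta$ moments, the remainder after the Gaussian term is tight. We also prove their conjectured central limit theorem for Brownian motion above a quenched Brownian wall, with a Berry--Esseen bound in total variation.
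\end{abstract}

\section{Introduction}

Let $\calL=(\calL_n,n\ge1)$ be an i.i.d.\ sequence of laws of finite point processes on $\R$, called the environment. The branching random walk in this environment starts from a single individual at the origin. Given $\calL$, the individuals of generation $n-1$ reproduce independently, and the displacements of the children of each of them form a point process of law $\calL_n$. We write $|u|$ for the generation of an individual $u$, $V(u)$ for its position and $u_j$ for its ancestor in generation $j$. The quenched law is denoted by $\rmP_\calL$, the annealed law by $\P$, and the survival event by $\calS$. Our subject is the maximal displacement
\[
 M_n=\max_{|u|=n}V(u),\qquad \max\emptyset=-\infty .
\]

In a constant environment, $M_n=nv-\frac3{2\theta}\log n+O_\P(1)$ for suitable constants $v$ and $\theta$. We refer to Hu and Shi \cite{HuS}, to Addario-Berry and Reed \cite{ABR}, and to A\"id\'ekon \cite{Aid} for convergence in law. The model in random environment goes back to Biggins and Kyprianou \cite{BiK}, and its speed was found by Huang and Liu \cite{HuL}. Mallein and Mi\l{}o\'s \cite{MM} proved that
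\begin{equation}\label{eq:MM}
 M_n=\frac{K_n}{\theta}-\phi\log n+o_\P(\log n),
\end{equation}
where $K$ is a random walk determined by the environment and $\phi\ge\frac3{2\theta}$ is a constant.

The closest later work is that of Kriechbaum \cite{Kri}. In his model all individuals of a generation have the same random number of children, and the displacements are independent standard Gaussian variables. He showed that $M_n-(K_n+\log p_n)/\theta$ is tight, where $p_n$ is a quenched barrier probability. The fluctuations of $\log p_n$ are not determined there. Other aspects of the model are treated by Hong and Liang \cite{HoL} (the derivative martingale) and by Hou \cite{Hou} (lower deviations). In this article we find the size and the limit law of the error term in \eqref{eq:MM}, for general reproduction laws.

\paragraph*{Notation and assumptions.}
We write $X_n=O_\P(x_n)$ if $X_n/x_n$ is tight, $X_n=o_\P(x_n)$ if $X_n/x_n\to0$ in probability, and $\Rightarrow$ for convergence in law. The positive constants $c,C$ may vary between occurrences.

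Let $B$ be a standard Brownian motion. For a compact set $I\subset(0,\infty)$ and a bounded function $f$ on $I$, called a wall, put
\[
 \Psi_I(f)=-\log\P\left(B_s\ge f(s),\ s\in I\right).
\]
A random wall is kept frozen in this probability. For a second Brownian motion $W$ and $\beta,t\ge0$, put $F^\beta_t=\Psi_{[1,e^t]}(\beta W)$. By \cite[Theorem 1.1]{MMwall}, the limit
\begin{equation}\label{eq:gamma}
 \gamma(\beta)=-\lim_{t\to\infty}\frac1{\log t}\log\P\left(B_s+1\ge\beta W_s,\ s\le t\,\middle|\,W\right)
\end{equation}
exists a.s., and $\gamma$ is a finite, even, convex function on $\R$ with $\gamma(\beta)>\gamma(0)=1/2$ for $\beta\ne0$. We also set
\[
 \rho(\beta)=\lim_{t\to\infty}t^{-1}\Var(F_t^\beta).
\]
This limit exists, and is positive for $\beta>0$, by Theorem \ref{thm:wall} below.

Let $L_n$ be a point process of law $\calL_n$. We fix $\theta>0$ such that $\kappa_n=\log\rmE_\calL\sum_{\ell\in L_n}e^{\theta\ell}$ is a.s.\ finite, and put $K_n=\kappa_1+\dots+\kappa_n$. Let $T$ be a process started at $0$ whose increments are independent under $\rmP_\calL$ and satisfy, for measurable $g\ge0$,
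\begin{equation}\label{eq:T}
 \rmE_\calL\, g(T_n-T_{n-1})=\rmE_\calL\sum_{\ell\in L_n}e^{\theta\ell-\kappa_n}g(\theta\ell-\kappa_n).
\end{equation}
We suppose that the following functions of $\calL_n$ are well defined and finite:
\[
 \xi_n=\rmE_\calL(T_n-T_{n-1}),\qquad \psi_n=\log\rmE_\calL\Big[\Big(\sum_{\ell\in L_n}e^{\theta\ell-\kappa_n}\Big)^2\Big]\ge0 .
\]
Our first assumption says that $\theta$ is the critical parameter, called $\theta^*$ in \cite{MM}, and that two variances are finite:
\begin{equation}\label{eq:H1}
 \E\xi_1=0,\qquad \sigma_A^2=\E\xi_1^2<\infty,\qquad \sigma_Q^2=\E(T_1-\xi_1)^2\in(0,\infty).
\end{equation}
We put $\beta=\sigma_A/\sigma_Q$, $\lambda=2\gamma(\beta)+\frac12$ and $\phi=\lambda/\theta$. This is the constant in \eqref{eq:MM}. The second assumption is
\begin{equation}\label{eq:H2}
 \E\psi_1^2<\infty\qquad\text{and}\qquad \E|T_1-\xi_1|^p<\infty\quad\text{for }p=4\gamma(\beta)+2 .
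\end{equation}

We use two centerings. The first one is deterministic, and satisfies $\lambda_n\sim\lambda\log n$:
\[
 \lambda_n=\frac12\log n+2\Gamma(n),\qquad \Gamma(n)=\int_1^n\gamma(\beta_s)\frac{ds}s,\qquad \beta_s=\frac{\E(\xi_1^2;\,\xi_1^2\le s)^{1/2}}{\sigma_Q}.
\]
The second one depends on the environment. Let $A_j=\xi_1+\dots+\xi_j$ and $N=\floor{n/3}$, where $n\ge3$. We set
\begin{equation}\label{eq:J}
 J_n=\frac12\log n+\Psi_{[1,N]}(f)+\Psi_{[1,N]}(\hat f_n),\qquad f(s)=\frac{A_\floor{s}}{\sigma_Q},\quad \hat f_n(s)=\frac{A_{n-\floor s}-A_n}{\sigma_Q}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H1} and \eqref{eq:H2}. Then $\P(\calS)>0$. Under $\P(\,\cdot\,|\,\calS)$ we have $\theta M_n=K_n-J_n+o_\P(\sqrt{\log n})$ and
\begin{equation}\label{eq:clt}
 \frac{\theta M_n-K_n+\lambda_n}{\sqrt{\log n}}\Rightarrow\calN\big(0,2\rho(\beta)\big).
\end{equation}
The limiting variance is positive if and only if $\sigma_A>0$. One may replace $\lambda_n$ by $\lambda\log n$ in \eqref{eq:clt} if and only if
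\begin{equation}\label{eq:tail}
 \E\left(\xi_1^2;\,|\xi_1|>x\right)=o\big((\log x)^{-1/2}\big)\qquad\text{as }x\to\infty .
\end{equation}
\end{theorem}

With slightly more integrability, we obtain the same precision as in the homogeneous case.

\begin{theorem}\label{thm:tight}
Assume \eqref{eq:H1}, \eqref{eq:H2} and $\E\psi_1^{2+\delta}<\infty$ for some $\delta>0$. Then $\theta M_n=K_n-J_n+O_\P(1)$ on $\calS$. If also $\E|\xi_1|^{2+\delta}<\infty$, then there are standard Gaussian variables $\calN_n$, which are functions of the environment and of an independent uniform variable, such that on $\calS$
\begin{equation}\label{eq:expansion}
 M_n=\frac{K_n}\theta-\phi\log n+\frac{\sqrt{2\rho(\beta)\log n}}{\theta}\,\calN_n+O_\P(1).
\end{equation}
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 1.1]{MM} imply those of Theorem \ref{thm:main}. They include \eqref{eq:H1}, the bound $\E(\sum_{\ell\in L_1}e^{\theta\ell})^2<\infty$, and a deterministic bound on a quenched exponential moment of $|T_1+\kappa_1|$. By the last one, $T_1-\xi_1$ has all moments and $\xi_1+\kappa_1$ is bounded. Hence $\kappa_1$ is square integrable, and so is $\psi_1\le\log_+\rmE_\calL(\sum_\ell e^{\theta\ell})^2+2|\kappa_1|$. In that setting Theorem \ref{thm:tight} needs only $\E|\kappa_1|^{2+\delta}<\infty$. Unlike \cite{MM}, we allow extinction and use no bound that is uniform in the environment.
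\end{remark}

\begin{remark}
In the model of \cite{Kri}, with $d_n$ children at step $n$, we have $\xi_n=\theta^2/2-\log d_n$ and $\psi_n\le\theta^2$. Our assumptions then reduce to $\E(\log d_1)^2<\infty$, which is the assumption made there. Condition \eqref{eq:tail} can fail in this model. Thus \eqref{eq:expansion} is false in general under finite variance alone. We do not claim that the exponents $2+\delta$ and $p$ are the weakest possible.
\end{remark}

Since $J_n$ depends only on $\calL$, the Gaussian term is created by the environment. In particular, when there is no extinction, both theorems also hold for the quenched median of $M_n$. In Appendix \ref{sec:joint} we show that these Gaussian terms are logarithmically correlated in $n$.

The origin of the Gaussian term is the next result. It proves the central limit theorem conjectured in \cite[Section 3]{MM}, in the normalization that corresponds to the time horizon $e^t$. We write $d_{TV}$ and $d_W$ for the total variation and $L^1$-Wasserstein distances.

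\begin{theorem}\label{thm:wall}
The function $\rho$ is well defined and continuous on $[0,\infty)$, and for every $\beta\ge0$
\[
 \tfrac1{26}\max(\beta^2,\beta^4)\le\rho(\beta)\le2\beta^2\gamma(\beta).
\]
For every $\beta>0$ there is $C$ such that, for all $t>0$,
\[
 d_{TV}\big(F_t^\beta,\calN(\gamma(\beta)t,\rho(\beta)t)\big)\le\frac C{\sqrt t},\qquad d_W\big(F_t^\beta,\calN(\gamma(\beta)t,\rho(\beta)t)\big)\le C.
\]
The second bound holds uniformly for $\beta$ in bounded subsets of $[0,\infty)$.
\end{theorem}

Several steps of the proof follow known routes. We take first and second moments of the number of individuals below a barrier, and we cut an excursion into three pieces, as in \cite{AiS,MM}. We bend barriers by a Girsanov transform, as in \cite{Bra,Kri}. The idea that a polynomial bound on the effect of the starting point suffices for tightness is taken from \cite{Kri}. Log-concavity, positive association and strong approximation were applied to random walls in \cite{MMwall}.

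There are three further ingredients. An elementary Harnack inequality shows that $\Psi$ is additive over scales up to bounded errors, and stable under perturbations of the wall. Next, $F_t^\beta$ has a bounded Hessian as a function of $W$, so that a second-order Poincar\'e inequality applies. Finally, a coupling that depends on the time horizon replaces a random walk wall by a Gaussian one at a cost $o(\sqrt{\log n})$, using finite variance only.

Section \ref{sec:tools} lists the results we quote. Section \ref{sec:wall} studies $\Psi$ and proves Theorem \ref{thm:wall}. Section \ref{sec:ballot} contains ballot estimates that are sharp up to constants. Theorems \ref{thm:main} and \ref{thm:tight} are proved in Section \ref{sec:max}.

\section{The many-to-one lemma and two Gaussian approximations}\label{sec:tools}

Put $U(u)=\theta V(u)-K_{|u|}$. The following identity, for which see \cite[Section 2]{MM}, is obtained from \eqref{eq:T} by induction.

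\begin{lemma}[Many-to-one]\label{lem:mto}
For every measurable $g\ge0$,
\[
 \rmE_\calL\sum_{|u|=n}g(U(u_j),j\le n)=\rmE_\calL\big[e^{-T_n}g(T_j,j\le n)\big].
\]
The same holds for the descendants of an individual of generation $k$, with $U(u_j)-U(u_k)$ and $T_j-T_k$, $k\le j\le n$, in place of $U(u_j)$ and $T_j$.
\end{lemma}

\begin{fact}[Sakhanenko \cite{Sak}; see also \cite{Shao}]\label{fact:sak}
Let $r>2$ and let $X_1,\dots,X_n$ be independent centered variables in $L^r$. On an enlarged probability space there is a Brownian motion $B$ such that, with $v_j=\sum_{i\le j}\E X_i^2$,
\[
 \E\max_{j\le n}|X_1+\dots+X_j-B_{v_j}|^r\le C_r\sum_{i\le n}\E|X_i|^r .
\]
\end{fact}

\begin{fact}[{Chatterjee \cite[Theorem 2.2]{Cha}; Nourdin, Peccati and Reinert \cite[Theorem 1.1]{NPR}}]\label{fact:poincare}
Let $Y$ be a standard Gaussian vector and $g$ a $C^2$ function whose Hessian has operator norm at most $b$. Suppose that $g(Y)$ has mean $a$ and variance $v>0$. Then both $d_W(g(Y),\calN(a,v))$ and $\sqrt v\,d_{TV}(g(Y),\calN(a,v))$ are at most $5b\,(\E|\nabla g(Y)|^4)^{1/4}/\sqrt v$.
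\end{fact}

\section{Brownian motion above a wall}\label{sec:wall}

\subsection{Deterministic walls}

We begin with the Harnack inequality.

\begin{lemma}\label{lem:harnack}
Let $R\ge1$ and suppose that $f(s)\le R(1+s)$ on a bounded set $I\subset[0,\infty)$. Then $h(x)=\P(x+B_s\ge f(s),s\in I)$ is non-decreasing, and $h(x)\le h(R+1)e^{2Rx_+}$ for all $x$.
\end{lemma}

\begin{proof}
Monotonicity is clear, so let $x\ge R+1$. The first time at which $x+B_s=R(1+s)$ is a.s.\ finite, with density
\[
 q_x(s)=\frac{x-R}{\sqrt{2\pi s^3}}\exp\Big(-\frac{(x-R-Rs)^2}{2s}\Big).
\]
Before this time the path is above $f$. By the strong Markov property, $h(x)=\int_0^\infty q_x(s)\tilde h(s)\,ds$ for a function $\tilde h\ge0$ that does not depend on $x$. It remains to note that $q_x(s)/q_{R+1}(s)\le(x-R)e^{R(x-R-1)}\le e^{2Rx}$.
\end{proof}

We measure the height of a wall $f$ on $I$, seen from the scale $t>0$, by
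\[
 R_t(f)=1+\sup_{s\in I}\frac{f(s)_+}{\max(\sqrt t,s/\sqrt t)} .
\]

\begin{lemma}\label{lem:split}
Let $t>0$, $R=R_t(f)$ and $E=\{B\ge f\text{ on }I\}$. Conditionally on $E$, the variable $B_t/\sqrt t$ has a non-decreasing density $g$ with respect to $\calN(0,1)$. For a universal constant $C$,
\begin{gather}
 g(R+1)\ge e^{-CR^2},\qquad \E(B_t\,|\,E)\le CR\sqrt t,\qquad \P(B_t>y\sqrt t\,|\,E)\le e^{CR^2-y},\label{eq:density}\\
 0\le\Psi_{I\cap(0,t]}(f)+\Psi_{I\cap[t,\infty)}(f)-\Psi_I(f)\le CR^2.\label{eq:split}
\end{gather}
\end{lemma}

\begin{proof}
By scaling we take $t=1$, so that $f(s)\le R\max(1,s)$. Given $B_1=x$, the processes $B_{1+r}$ and $(1+r)B_{1/(1+r)}$, $r\ge0$, are independent Brownian motions started at $x$. The event $E$ requires them to stay above $f(1+r)$ and $(1+r)f(\frac1{1+r})$ respectively. Both walls are at most $R(1+r)$. Hence $\P(E\,|\,B_1=x)=h_+(x)h_-(x)$, where $h_+$ and $h_-$ are as in Lemma \ref{lem:harnack}.

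If $h$ is any of $h_+$, $h_-$ and $h_+h_-$, then $\ind{x\ge R+1}\le h(x)/h(R+1)\le e^{4Rx_+}$. Therefore
\[
 e^{-CR^2}\le\E h(B_1)/h(R+1)\le e^{CR^2}.
\]
This gives the upper bound in \eqref{eq:split}. The lower bound holds because the non-decreasing functions $h_+(B_1)$ and $h_-(B_1)$ are positively correlated. As $g=h_+h_-/\P(E)$, we also get $g(R+1)\ge e^{-CR^2}$ and $g(x)\le e^{CR^2+4Rx_+}$. Consequently $\E(e^{R(B_1)_+}\,|\,E)\le e^{CR^2}$, and the inequalities of Jensen and Markov complete \eqref{eq:density}.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $I\subset[1,\infty)$ and $\delta_0,\dots,\delta_m\ge0$. Suppose that $|f(s)-\tilde f(s)|\le\sum_{k:\,2^k\le s}2^{k/2}\delta_k$ on $I$. Then, for a universal constant $C$,
\[
 |\Psi_I(f)-\Psi_I(\tilde f)|\le C\sum_k\delta_k\big(R_{2^k}(f)+\delta_k\big).
\]
\end{lemma}

\begin{proof}
Let $g(s)=\sum_k\delta_k2^{-k/2}\min(s,2^k)$, so that $f-g\le\tilde f\le f+g$. We have
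\[
 \int g'\,dB=\sum_k\delta_k2^{-k/2}B_{2^k},\qquad \int (g')^2=\sum_{k,l}\delta_k\delta_l2^{-|k-l|/2}\le6\sum_k\delta_k^2 .
\]
The Cameron--Martin formula, Jensen's inequality and \eqref{eq:density} give
\[
 \Psi_I(f+g)-\Psi_I(f)=-\log\E\Big(e^{-\int g'dB-\frac12\int(g')^2}\,\Big|\,B\ge f\text{ on }I\Big)\le C\sum_k\delta_k\big(R_{2^k}(f)+\delta_k\big).
\]
The same bound holds for $\Psi_I(f)-\Psi_I(f-g)$, because $R_t(f-g)\le R_t(f)$. We conclude by the monotonicity of $\Psi_I$.
\end{proof}

We record two special cases. Using scaling and a single term, if $I\subset[a,\infty)$ and $|f-\tilde f|\le y\sqrt a$, then
\begin{equation}\label{eq:shift}
 |\Psi_I(f)-\Psi_I(\tilde f)|\le Cy\,(R_a(f)+y).
\end{equation}
Next, let $I\subset[1,\infty)$ and let $\alpha,\epsilon>0$ satisfy $\alpha+\epsilon<1/2$. If $f(s)\le\Lambda s^{1/2+\epsilon}$, then $R_t(f)\le1+\Lambda t^\epsilon$. Taking $\delta_k=y2^{(k+1)\alpha-k/2}$, we obtain
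\begin{equation}\label{eq:bend}
 f(s)\le\Lambda s^{\frac12+\epsilon}\ \text{ and }\ |f(s)-\tilde f(s)|\le ys^\alpha\ \text{ on }I\quad\Longrightarrow\quad|\Psi_I(f)-\Psi_I(\tilde f)|\le C(\Lambda,y,\alpha,\epsilon).
\end{equation}
The constant does not depend on $I$.

\subsection{Proof of Theorem \ref{thm:wall}}

We write $F_t=F_t^\beta$. Except in the total variation bound, constants are uniform for $\beta$ in a bounded set.

The variable $\sup_{s>0}|W_s|/\max(\sqrt u,s/\sqrt u)$ has a law that does not depend on $u$, and it has all moments by time inversion. So the moments of $R_u(\beta W)$ are bounded. By the arcsine law, $F_t^0=t/2+O(1)$. Lemma \ref{lem:stab} now shows that $\|F_t\|_2\le C(1+t)$, and that $\beta\mapsto F^\beta_t$ is continuous in $L^2$ for each $t$.

\medskip\noindent\emph{Step 1: mean and variance.}
Split $[1,e^{s+t}]$ at $e^s$ by \eqref{eq:split}. On the second interval use \eqref{eq:shift} to replace $W_u$ by $W_u-W_{e^s}+e^{s/2}\calN$, where $\calN$ is an independent standard Gaussian variable. This gives
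\[
 \|F_{s+t}-F_s-F_t'\|_2\le C,
\]
where $F'_t$ is a copy of $F_t$ independent of $F_s$. Thus $a(t)=\E F_t$ and $v(t)=\Var F_t$ satisfy
\[
 |a(s+t)-a(s)-a(t)|\le C,\qquad \big|\sqrt{v(s+t)}-\sqrt{v(s)+v(t)}\big|\le C.
\]
Taking $s=t$ and summing geometric series, we see that $2^{-k}a(2^kt)$ and $(2^{-k}v(2^kt))^{1/2}$ converge as $k\to\infty$. Their limits are within $C$ of $a(t)$ and $\sqrt{v(t)}$ respectively. The limits of $2^{-k}a(2^kt)$ and $2^{-k}v(2^kt)$ are non-negative and additive in $t$, hence linear. So there are constants $\tilde\gamma(\beta)$ and $\rho(\beta)$ such that
\begin{equation}\label{eq:meanvar}
 |a(t)-\tilde\gamma(\beta)t|\le C,\qquad\big|\sqrt{v(t)}-\sqrt{\rho(\beta)t}\big|\le C.
\end{equation}
The function $\rho$ is a locally uniform limit of continuous functions, and is therefore continuous.

To identify $\tilde\gamma$, let $P_t$ be the probability in \eqref{eq:gamma} with horizon $e^t$. Conditioning on $B_1$ and using positive correlation as in Lemma \ref{lem:split}, we get
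\[
 P_0\,e^{-F_t}\le P_t\le\exp\big(-\Psi_{[1,e^t]}(\beta W-1)\big).
\]
Here $P_0>0$ because the Wiener measure has full support. By \eqref{eq:shift}, $F_t+\log P_t$ is a.s.\ bounded in $t$. Since $F_t/t\to\tilde\gamma(\beta)$ in $L^2$, we conclude that $\tilde\gamma=\gamma$.

\medskip\noindent\emph{Step 2: gradient and Hessian.}
Let $D\subset[1,e^t]$ be a finite set containing $1,e,\dots,e^{\floor t}$, and put $F^D=\Psi_D(\beta W)$. Write $W_s=\langle w_s,Y\rangle$ and $B_s=\langle w_s,Y'\rangle$ for $s\in D$, where $Y,Y'$ are independent standard Gaussian vectors. Let $\mathcal C$ be the convex cone $\{y:\langle w_s,y\rangle\ge0,\ s\in D\}$. Then $F^D=\Theta(\beta Y)$, where $\Theta(z)=-\log\P(Y'-z\in\mathcal C)$. Differentiating the Gaussian density under the integral sign yields
\[
 \nabla\Theta(z)=\E(Y'\,|\,Y'-z\in\mathcal C),\qquad\nabla^2\Theta(z)=\mathrm{Id}-\Cov(Y'\,|\,Y'-z\in\mathcal C).
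\]
By Pr\'ekopa's theorem $\Theta$ is convex, so $0\le\nabla^2\Theta\le\mathrm{Id}$. Moreover $0\le\Theta(z-\nabla\Theta(z))\le\Theta(z)-\frac12|\nabla\Theta(z)|^2$. As a function of $Y$, the variable $F^D$ therefore satisfies
\begin{equation}\label{eq:hess}
 \|\nabla^2F^D\|_{\mathrm{op}}\le\beta^2,\qquad|\nabla F^D|^2\le2\beta^2F^D\le2\beta^2F_t .
\end{equation}
As $D$ increases to a dense set, $F^D$ increases to $F_t$, and converges in $L^2$. The Gaussian Poincar\'e inequality gives $v(t)\le2\beta^2a(t)$. This proves the upper bound on $\rho$.

\medskip\noindent\emph{Step 3: the variance is not small.}
For $s\in D$, Gaussian integration by parts gives $\Cov(F^D,W_s/\sqrt s)=\beta\,\E m_s$, where $m_s$ is the mean of $B_s/\sqrt s$ conditioned on $\{B\ge\beta W\text{ on }D\}$, with $W$ frozen. By Lemma \ref{lem:split}, this conditional law has a non-decreasing density with respect to $\calN(0,1)$. The density vanishes below $\beta W_s/\sqrt s$. Hence $m_s\ge0$, and $m_s\ge\max(\sqrt{2/\pi},\beta W_s/\sqrt s)$ when $W_s\ge0$. It follows that $\E m_s\ge\max(1,\beta)/\sqrt{2\pi}$.

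Let $r=\floor t+1$ and $\Xi=\sum_{k=0}^{r-1}e^{-k/2}W_{e^k}$. Then $\Var\Xi\le r\sum_{k\in\mathbb Z}e^{-|k|/2}\le4.1\,r$, so
\begin{equation}\label{eq:varlow}
 \Var F^D\ge\frac{\Cov(F^D,\Xi)^2}{\Var\Xi}\ge\frac{\max(\beta^2,\beta^4)}{26}\,t .
\end{equation}
This proves the lower bound on $\rho$.

\medskip\noindent\emph{Step 4: normal approximation.}
The cases $t\le1$ and $\beta=0$ are immediate. Otherwise \eqref{eq:hess} gives $(\E|\nabla F^D|^4)^{1/4}\le C\beta\sqrt t$. By Fact \ref{fact:poincare} and \eqref{eq:varlow}, the distances from $F^D$ to the Gaussian law with the same mean and variance satisfy $d_W\le C\beta^2$ and $d_{TV}\le C\beta/\sqrt t$. Both distances are lower semicontinuous under weak convergence, so the bounds pass to $F_t$. Finally, by \eqref{eq:meanvar}, the laws $\calN(a(t),v(t))$ and $\calN(\gamma(\beta)t,\rho(\beta)t)$ are within $C$ in $d_W$ and within $C/\sqrt{\rho(\beta)t}$ in $d_{TV}$. \qed

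\subsection{Random walk walls}

We now replace $W$ by the walk $A$. We also allow the wall to carry spikes, which will absorb the weights $\psi_j$ in the second moment computation.

\begin{proposition}\label{prop:rwwall}
Assume \eqref{eq:H1}. Let $(\chi_j)$ be identically distributed, non-negative and square integrable, with arbitrary dependence on each other and on $(\xi_j)$. Put $f(s)=(A_\floor s+\chi_\floor s)/\sigma_Q$. Then, as $N\to\infty$,
\[
 \frac{\Psi_{[1,N]}(f)-\Gamma(N)}{\sqrt{\log N}}\Rightarrow\calN(0,\rho(\beta)),\qquad\frac{\Psi_{[1,N]}(f)}{\log N}\to\gamma(\beta)\quad\text{a.s.}
\]
The same holds with $-A$ in place of $A$.
\end{proposition}

\begin{proof}
Only the fact that the $\xi_j$ are i.i.d., centered and square integrable is used, so the last sentence needs no separate proof. We may take $\sigma_Q=1$, since multiplying the truncation level by a constant changes $\Gamma$ by $O(1)$. We write $\xi=\xi_1$ and first let $N=2^m$.

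\medskip\noindent\emph{Step 1: a Gaussian wall.}
Put
\[
 \tau_k=(2^k/m)^{1/2},\qquad b_k=\E(\xi^2;|\xi|\le\tau_k)^{1/2},\qquad m_0=\ceil{m^{1/5}},\qquad\epsilon_m=\beta-b_{m_0}+1/m .
\]
Then $\tau_{m_0}$ grows faster than any power of $m$, and $\epsilon_m\to0$. For $k\ge m_0$, let $\bar b_k$ be $b_k$ rounded down to a multiple of $(\epsilon_m/m)^{1/2}$. For $k<m_0$ let $\bar b_k=\bar b_{m_0}$. The sequence $(\bar b_k)$ is non-decreasing and takes at most $2+(m\epsilon_m)^{1/2}=o(\sqrt m)$ values. It converges to $\beta$ uniformly as $m\to\infty$.

For $0\le k<m$, the $k$-th block consists of the indices $2^k<j\le2^{k+1}$. In this block let $\xi_j'$ be $\xi_j\ind{|\xi_j|\le\tau_k}$ minus its mean. Its standard deviation $b'_k$ satisfies $|b_k'-b_k|\le|\E(\xi;|\xi|>\tau_k)|\le\beta^2/\tau_k$. Independently in each block, use Fact \ref{fact:sak} with $r=3$ to couple the partial sums of the $\xi_j'$ with $b_k'W^{(k)}$, where $W^{(k)}$ is a Brownian motion. Define $w(1)=0$ and
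\[
 w(s)=w(2^k)+\bar b_kW^{(k)}_{s-2^k},\qquad 2^k\le s\le2^{k+1}.
\]
Doob's inequality on dyadic intervals shows that the moments of $R_t(w)$ are bounded uniformly in $t$ and $m$.

\medskip\noindent\emph{Step 2: the cost of the coupling.}
Define
\[
 \delta_k=2^{-k/2}\Big(\sup_{2^k\le s\le2^{k+1}}\big|A_\floor s-A_{2^k}-w(s)+w(2^k)\big|+\max_{2^k<j\le2^{k+1}}\chi_j\Big),
\]
and add $|\xi_1|+\chi_1$ to $\delta_0$. Then $w$ and $f$ satisfy the hypothesis of Lemma \ref{lem:stab} on $[1,2^m]$. We claim that
\begin{equation}\label{eq:delta}
 \sum_{k<m}\E\,\delta_k^{3/2}=o(m^{1/4}).
\end{equation}
By Doob's inequality $\E\delta_k^2\le C$, so the indices $k<m_0$ contribute $O(m^{1/5})$. For $m_0\le k<m$ we bound $\delta_k$ by the sum of four terms $\delta_{k,1},\dots,\delta_{k,4}$. All sums below are over this range of $k$.

The first term is the error in Fact \ref{fact:sak}. Since $(\tau_k)$ is geometric,
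\[
 \sum_k\E\delta_{k,1}^3\le\frac C{\sqrt m}\sum_k\frac{\E(|\xi|^3;|\xi|\le\tau_k)}{\tau_k}\le\frac C{\sqrt m}\,\E\big[\xi^2\min(1,|\xi|/\tau_{m_0})\big]=o(m^{-1/2}).
\]
The Cauchy--Schwarz inequality then gives $\sum_k\E\delta_{k,1}^{3/2}=o(m^{1/4})$.

The second term comes from the partial sums of the centered variables $\xi_j-\xi_j'$. By the inequalities of Doob and von Bahr--Esseen,
\[
 \sum_k\E\delta_{k,2}^{3/2}\le Cm^{1/4}\sum_k\tau_k^{1/2}\,\E(|\xi|^{3/2};|\xi|>\tau_k)\le Cm^{1/4}\,\E(\xi^2;|\xi|>\tau_{m_0})=o(m^{1/4}).
\]

The third term comes from the spikes. For fixed $\eta>0$ we have $\max_j\chi_j^{3/2}\le(\eta\tau_k)^{3/2}+\sum_j\chi_j^{3/2}\ind{\chi_j>\eta\tau_k}$. The previous computation then gives $\sum_k\E\delta_{k,3}^{3/2}\le\eta^{3/2}m^{1/4}+o(m^{1/4})$, and $\eta$ is arbitrary.

The fourth term comes from replacing $b_k'W^{(k)}_\floor s$ by $\bar b_kW^{(k)}_s$. Its $L^2$ norm is at most $C(|b_k'-\bar b_k|+2^{-k/2}\sqrt k)$, which is $o(m^{-1/2})$ uniformly in $k$. This proves \eqref{eq:delta}.

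Put $\Delta=(\sum_{k<m}\delta_k^{3/2})^{2/3}$, so that $\|\Delta\|_{3/2}=o(m^{1/6})$. By Lemma \ref{lem:stab} and H\"older's inequality,
\[
 |\Psi_{[1,2^m]}(f)-\Psi_{[1,2^m]}(w)|\le C\Delta\Big(\sum_{k<m}R_{2^k}(w)^3\Big)^{1/3}+C\Delta^2 .
\]
The first term has mean $o(m^{1/6})\,m^{1/3}=o(\sqrt m)$. Hence
\begin{equation}\label{eq:fw}
 \E|\Psi_{[1,2^m]}(f)-\Psi_{[1,2^m]}(w)|^{1/2}=o(m^{1/4}).
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
Cut $[1,2^m]$ into the $o(\sqrt m)$ intervals $[s_{i-1},s_i]$ on which the diffusion coefficient of $w$ is a constant $c_i$, and put $t_i=\log(s_i/s_{i-1})$. Apply \eqref{eq:split} at each cut. Then use \eqref{eq:shift} to replace each initial height $w(s_{i-1})$ by an independent $\calN(0,c_i^2s_{i-1})$ variable. Up to an error $o(\sqrt m)$ in $L^1$, this writes $\Psi_{[1,2^m]}(w)$ as a sum of independent copies of the variables $F_{t_i}^{c_i}$. By the Wasserstein bound of Theorem \ref{thm:wall}, the sum can be coupled, again within $o(\sqrt m)$ in $L^1$, with a Gaussian variable of mean $\sum_i\gamma(c_i)t_i$ and variance $\sum_i\rho(c_i)t_i$.

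As $\rho$ is continuous, this variance is $(\rho(\beta)+o(1))\log N$. As $\gamma$ is Lipschitz and non-decreasing on $[0,\beta]$, the mean is
\[
 \log2\sum_{k<m}\gamma(\bar b_k)=\log2\sum_{k<m}\gamma(\beta_{2^k/m})+o(\sqrt m)=\Gamma(2^m)+o(\sqrt m).
\]
Together with \eqref{eq:fw}, this proves the central limit theorem along $N=2^m$. It also shows that $\P(|\Psi_{[1,2^m]}(f)-\Gamma(2^m)|>\eta m)=O(m^{-1/4})$ for each $\eta>0$. The Borel--Cantelli lemma gives the almost sure limit along $m=\floor{b^i}$, for every $b>1$. Both statements extend to all $N$, because $\Psi_{[1,N]}(f)$ is non-decreasing in $N$ and $\Gamma(2N)-\Gamma(N)$ is bounded.
\end{proof}

\section{Sharp ballot estimates for a random walk in random environment}\label{sec:ballot}

\subsection{Regular walks}

Write $\gamma=\gamma(\beta)$ and recall that $p=4\gamma+2\ge4$. We fix $\alpha\in(1/3,1/2)$ and $\gamma'>\gamma$ such that $q=\gamma'/\alpha$ satisfies $q<p$ and
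\[
 \nu:=(p\alpha-1)(1-q/p)-q/2>0 .
\]
This is possible because the expression equals $2\gamma/p$ at $\alpha=1/2$, $\gamma'=\gamma$. We also fix $\epsilon\in(0,1/2-\alpha)$.

In this subsection a \emph{walk} is a process $G=(G_j,0\le j\le n)$ with $G_0=0$ and independent increments, under a probability $\rmP$. We decompose it as
\[
 G_j=\sigma_Q\big(f_G(j)-S^G_j\big),\qquad f_G(s)=\rmE G_\floor s/\sigma_Q ,
\]
so that $S^G$ is centered. The reversal of a walk $H$ is the walk $\hat H_j=H_{n-j}-H_n$. We say that $H$ is \emph{$\Lambda$-regular} if, for $G\in\{H,\hat H\}$ and $1\le j\le n$,
\begin{gather}
 \sum_{i\le j}\rmE|S^G_i-S^G_{i-1}|^p\le\Lambda j,\qquad|\Var S^G_j-j|\le\Lambda j^{2/3},\label{eq:R1}\\
 |f_G(j)|\le\Lambda\min(j^{1/2+\epsilon},n^{1/2}),\qquad\Psi_{[1,j]}(f_G)\le\gamma'\log j+\Lambda .\label{eq:R2}
\end{gather}
With $N=\floor{n/3}$, we put
\[
 \pi_G=e^{-\Psi_{[1,N]}(f_G)},\qquad J(H)=-\log\big(n^{-1/2}\pi_H\pi_{\hat H}\big).
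\]
For a $\Lambda$-regular walk, $0\le J(H)\le C\log n$. In statements about such walks, the constants and the meaning of ``$n$ large'' depend only on $\Lambda$, $\sigma_Q$ and the exponents fixed above, unless we say otherwise.

\begin{theorem}\label{thm:ballot}
Let $H$ be $\Lambda$-regular and let $n$ be large. Put $J=J(H)$, $d_j=\min(j,n-j)$ and $\bar H_j=H_j+J\ind{j>n/2}$. For all $0\le k\le m\le n$ and $x\ge1$,
\begin{equation}\label{eq:upper}
 \rmP\big(\bar H_j-\bar H_k\le x+d_j^\alpha,\ k\le j\le m;\ \ \bar H_m-\bar H_k\ge-x\big)\le C(x+k+n-m)^Ce^{-J}.
\end{equation}
Moreover, there is a constant $x_0\ge1$ such that, with $I_j=[-x_0(1+d_j),\,x_0-d_j^\alpha]$,
\begin{equation}\label{eq:lower}
 \rmP\big(\bar H_j\in I_j,\ 0\le j\le n\big)\ge ce^{-J}.
\end{equation}
\end{theorem}

We first treat one end of the excursion.

\begin{lemma}\label{lem:oneside}
Let $H$ be $\Lambda$-regular and $G\in\{H,\hat H\}$. For $0\le k\le N$ and $x\ge1$,
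\begin{equation}\label{eq:oneup}
 \rmP\big(G_j-G_k\le x+j^\alpha,\ k\le j\le N\big)\le C(x+k)^q\pi_G .
\end{equation}
For every large enough $a$ there are $x_a,c_a>0$ such that, for $n$ large depending on $a$,
\begin{equation}\label{eq:onelow}
 \rmP\big(-x_aj\le G_j\le x_a-j^\alpha,\ 0\le j\le N;\ \ |S_N^G-a\sqrt N|\le2\sqrt N\big)\ge c_a\pi_G .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $G$ and put $y=7+1/\sigma_Q$.

\medskip\noindent\emph{Step 1: a Brownian bound.}
For integers $1\le t\le N$ and for $z\ge0$, we claim that
\begin{equation}\label{eq:restart}
 \rmP\big(z+B_s-B_t\ge f(s)-ys^\alpha,\ t\le s\le N\big)\le C(\sqrt t+z)^q\pi .
\end{equation}
Let $u=\ceil{\max(t,z^{1/\alpha})}$, so that $u^{\gamma'}\le C(\sqrt t+z)^q$. If $u\ge N$, the claim follows from $\pi\ge e^{-\Lambda}N^{-\gamma'}$. Otherwise we intersect the event with the independent event $\{B_t\ge0\}$, and use $z\le s^\alpha$ for $s\ge u$. By \eqref{eq:bend}, \eqref{eq:split} and \eqref{eq:R2}, the probability is at most
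\[
 2\rmP\big(B_s\ge f(s)-(y+1)s^\alpha,\ u\le s\le N\big)\le Ce^{-\Psi_{[u,N]}(f)}\le Ce^{\Psi_{[1,u]}(f)}\pi\le Cu^{\gamma'}\pi .
\]

\medskip\noindent\emph{Step 2: coupling.}
Let $t_{-1}=0$ and $t_i=\min(2^i,N)$ for $0\le i\le\ceil{\log_2N}$. Apply Fact \ref{fact:sak} with $r=p$ to the increments of $S$, independently in each block $[t_{i-1},t_i]$. Run the $i$-th Brownian motion for a time $t_i-t_{i-1}$, and let $B$ be the concatenation of these pieces. Put
\[
 D_i=\sup_{t_{i-1}\le s\le t_i}\big|S_\floor s-S_{t_{i-1}}-B_s+B_{t_{i-1}}\big|,\qquad Y_i=2^{i/2}+|B_{t_i}|+2\max_{j\le t_i}|S_j|.
\]
By the inequalities of Rosenthal and Doob, $\|D_i\|_p+\|Y_i\|_p\le C2^{i/2}$.

Call block $i$ \emph{bad} if $D_i>2^{\alpha i}$. The error in Fact \ref{fact:sak} has $p$-th moment at most $C2^i$. By \eqref{eq:R1}, the variance clock in block $i$ differs from the true time by at most $C2^{2i/3}$. This time change creates an error larger than $2^{\alpha i}/2$ with probability at most $C2^i\exp(-c2^{(2\alpha-2/3)i})$. Hence block $i$ is bad with probability at most $C2^{-(p\alpha-1)i}$, and H\"older's inequality gives
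\begin{equation}\label{eq:bad}
 \rmE(Y_i^q;\ i\text{ is bad})\le C2^{-\nu i}.
\end{equation}
If no block after the $i$-th is bad, summing a geometric series gives
\begin{equation}\label{eq:close}
 |S_\floor s-S_{t_i}-B_s+B_{t_i}|\le7s^\alpha,\qquad t_i\le s\le N.
\end{equation}

\medskip\noindent\emph{Step 3: proof of \eqref{eq:oneup}.}
Let $i_0\ge0$ be minimal with $t_{i_0}\ge k$. We decompose according to the last bad block $i>i_0$, and set $i=i_0$ if there is none. By \eqref{eq:close}, the event in \eqref{eq:oneup} then implies the event in \eqref{eq:restart} with $t=t_i$ and $z=x/\sigma_Q+|f(k)|+Y_i$. The increments of $B$ after $t_i$ are independent of the blocks up to $i$. Since $|f(k)|\le\Lambda k$, the probability in \eqref{eq:oneup} is at most
\[
 C\pi\Big(\rmE(x+k+Y_{i_0})^q+\sum_{i>i_0}\rmE\big((x+k+Y_i)^q;\ i\text{ is bad}\big)\Big).
\]
By \eqref{eq:bad}, this is at most $C(x+k)^q\pi$.

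\medskip\noindent\emph{Step 4: proof of \eqref{eq:onelow}.}
Let $\tilde f(s)=f(s)+ys^\alpha$ and $E=\{B\ge\tilde f\text{ on }[1,N]\}$. By \eqref{eq:bend}, $\rmP(E)\ge c\pi$. By \eqref{eq:R2}, we have $R_N(\tilde f)\le C$ and $R_j(\tilde f)\le Cj^\epsilon$.

If $a$ is large enough, Lemma \ref{lem:split} bounds $\rmP(B_N/\sqrt N\in[a,a+1]\,|\,E)$ below by a positive constant depending on $a$. It also gives
\[
 \sum_{j=1}^N\rmP(B_j>zj\,|\,E)\le\sum_{j\ge1}e^{Cj^{2\epsilon}-z\sqrt j},
\]
which tends to $0$ as $z\to\infty$. So, for suitable $z$ and $c_a$, the event
\[
 E'=E\cap\{B_N/\sqrt N\in[a,a+1]\}\cap\{B_j\le zj,\ 1\le j\le N\}
\]
has probability at least $2c_a\pi$.

Next, by \eqref{eq:restart}, \eqref{eq:bad} and H\"older's inequality, for $b\ge1$,
\[
 \sum_i\rmP\big(E,\ D_i>\max(2^{\alpha i},b)\big)\le C\pi\sum_{i\ge0}\min\big(2^{-\nu i},\,2^{ip/2}b^{q-p}\big).
\]
We choose $b$ so that this is at most $c_a\pi$. Then, with probability at least $c_a\pi$, the event $E'$ holds and $|S_j-B_j|\le7j^\alpha+C_b$ for all $j\le N$. On this event
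\[
 -(\Lambda+z+7+C_b)j\le f(j)-S_j\le C_b-j^\alpha/\sigma_Q ,
\]
and $|S_N-a\sqrt N|\le2\sqrt N$ for $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ballot}]
Consider the increment of $H$ over a time interval of length at least $n/7$. By \eqref{eq:R1} its variance lies between $cn$ and $Cn$. By the Berry--Esseen theorem, its distribution function is within $C/\sqrt n$ of the Gaussian one with the same mean and variance. In particular,
\begin{equation}\label{eq:conc}
 \text{it belongs to a given interval of length $w\ge1$ with probability at most }Cw/\sqrt n .
\end{equation}

We prove \eqref{eq:upper}. Let $l=n-m$. If $k>N$ or $l>N$, the bound is trivial because $e^J\le n^C$. Otherwise the event implies
\[
 H_j-H_k\le x+j^\alpha\quad(k\le j\le N),\qquad\hat H_j-\hat H_l\le2x+j^\alpha\quad(l\le j\le N).
\]
These two events depend on the first $N$ and the last $N$ increments respectively. Given those increments, the event in \eqref{eq:upper} also confines $H_{n-N}-H_N$ to an interval of length $2x+l^\alpha$. We conclude by \eqref{eq:oneup} and \eqref{eq:conc}.

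We turn to \eqref{eq:lower}. Condition on the first $N$ and the last $N$ increments, and suppose that the event in \eqref{eq:onelow} holds for both $H$ and $\hat H$. This has probability at least $c_a^2\pi_H\pi_{\hat H}$. Both $H_N$ and $\hat H_N$ are then within $\sigma_Q(\Lambda+2)\sqrt n$ of $-\sigma_Qa\sqrt N$. Let $n'=n-2N$, and let $Q_j$, $0\le j\le n'$, be $H_{N+j}-H_N$ minus its unconditional mean. Since $H_n=H_{n-N}-\hat H_N$, we have $\bar H_n=Q_{n'}-h$. Here $h$ is fixed by the conditioning, and $|h|\le C_1\sqrt n$ with $C_1$ independent of $a$.

We now choose constants $w$, $b$ and $a$, in this order. By the Berry--Esseen bound, there are $w\ge1$ and $c_1>0$ such that $\rmP(Q_{n'}\in[h,h+w])\ge2c_1/\sqrt n$ whenever $|h|\le C_1\sqrt n$. Suppose that this event occurs together with $\max_j|Q_j|>b\sqrt n$. Then $Q$ oscillates by more than $(b-C_1-1)\sqrt n$ on one of the two halves of its time interval. Apply Kolmogorov's inequality to that half and \eqref{eq:conc} to the other. The probability of this is at most $Cw(b-C_1-1)^{-2}/\sqrt n$. So, for large $b$,
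\[
 \rmP\big(Q_{n'}\in[h,h+w],\ \max_j|Q_j|\le b\sqrt n\big)\ge c_1/\sqrt n .
\]
If $a$ is large enough, this event implies $-C_a\sqrt n\le H_j\le-\sqrt n$ for $N\le j\le n-N$. It also implies $\bar H_n\in[0,w]$. As $\bar H_{n-j}=\bar H_n+\hat H_j$ for $j\le N$, all the constraints in \eqref{eq:lower} hold with $x_0=x_a+w$ when $n$ is large. The total probability is at least $c_1c_a^2e^{-J}$.
\end{proof}

\subsection{Back to the random environment}

We apply Theorem \ref{thm:ballot}, under $\rmP_\calL$, to two walks of length $n$. The first is $T$, for which $J(T)=J_n$. The second is
\[
 T^+_j=T_j+\psi_{j+1}\ind{0<j<n},
\]
and we put $J_n^+=J(T^+)\ge J_n$. From now on we assume \eqref{eq:H1} and \eqref{eq:H2}.

\begin{lemma}\label{lem:env}
\begin{enumerate}
\item[(i)] For every $\eta>0$ there is $\Lambda$ such that, for each $n$, with $\P$-probability at least $1-\eta$, the walks $T$ and $T^+$ are $\Lambda$-regular and $\psi_1\le\Lambda$.
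\item[(ii)] We have $(J_n-\lambda_n)/\sqrt{\log n}\Rightarrow\calN(0,2\rho(\beta))$ and $J_n^+-J_n=o_\P(\sqrt{\log n})$.
\item[(iii)] If $\E\psi_1^{2+\delta}<\infty$, then $J_n^+-J_n=O_\P(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequences $(\calL_n,\dots,\calL_1)$ and $(\calL_1,\dots,\calL_n)$ have the same law. Hence each of the four walls involved has, on $[1,n)$, the law of a wall from Proposition \ref{prop:rwwall} that does not depend on $n$. For $T^+$ this wall is built from $A$ and $\chi_j=\psi_{j+1}$. For its reversal it is built from $-A$ and $\chi_j=\psi_j$. For $T$ and $\hat T$ we take $\chi_j=0$. At the endpoint $n$ the spike is absent, which only lowers the wall.

(i) The variable $\Var_\calL(T_1)$ is square integrable because $p\ge4$. So \eqref{eq:R1} follows from the law of large numbers and the law of the iterated logarithm. The first bound in \eqref{eq:R2} follows from the law of the iterated logarithm, Kolmogorov's inequality and the a.s.\ bound $\psi_j=o(\sqrt j)$. The second follows from the almost sure limit in Proposition \ref{prop:rwwall}.

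(ii) The two random terms in \eqref{eq:J} are independent, and $\Gamma(n)-\Gamma(N)=O(1)$. Proposition \ref{prop:rwwall} thus gives the limit law. Adding spikes increases each term but does not change its limit law. If $X_n\le X_n'$ have the same limit law, then $\E(\arctan X_n'-\arctan X_n)\to0$, and so $X_n'-X_n\to0$ in probability. This gives the second claim.

(iii) In this case $\psi_j=O(j^{1/(2+\delta)})$ a.s., and we apply \eqref{eq:bend} with the exponent $1/(2+\delta)$.
\end{proof}

\section{Fluctuations of the maximal displacement}\label{sec:max}

We write $Z_n=\theta M_n-K_n=\max_{|u|=n}U(u)$.

\subsection{The upper bound}

\begin{lemma}\label{lem:up}
If $T$ is $\Lambda$-regular and $n$ is large, then $\rmP_\calL(Z_n+J_n>y)\le Cy^Ce^{-y}$ for all $y\ge1$.
\end{lemma}

\begin{proof}
We use the notation of Theorem \ref{thm:ballot} with $H=T$. If $Z_n+J_n>y$, then some individual $u$, of generation $m\in[1,n]$, is the first in its ancestral line to satisfy $U(u)+J_n\ind{m>n/2}>y+d_m^\alpha$. By Lemma \ref{lem:mto}, the mean number of such individuals in generation $m$ is
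\[
 \rmE_\calL\big[e^{-T_m};\ \bar T_j\le y+d_j^\alpha\text{ for }j<m,\ \bar T_m>y+d_m^\alpha\big].
\]
For $m\le n/2$ this is at most $e^{-y-d_m^\alpha}$. For $m>n/2$ we split according to the integer $i\ge1$ with $\bar T_m-y-d_m^\alpha\in(i-1,i]$. By \eqref{eq:upper} with $k=0$ and $x=y+i$, the mean is at most
\[
 C\sum_{i\ge1}e^{J_n-y-d_m^\alpha-i}(y+i+d_m)^Ce^{-J_n}.
\]
Summing over $m$ proves the lemma.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:low}
If $T^+$ is $\Lambda$-regular, $\psi_1\le\Lambda$ and $n$ is large, then $\rmP_\calL(Z_n\ge-J_n^+-C)\ge c$.
\end{lemma}

\begin{proof}
We use the notation of Theorem \ref{thm:ballot} with $H=T^+$ and $J=J_n^+$. The differences $e_j=\bar H_j-T_j$ depend only on the environment, and $e_n=J$. Call $u$ \emph{good} if $U(u_j)+e_j\in I_j$ for all $j\le|u|$. Let $X$ be the number of good individuals in generation $n$. Each of them satisfies $|U(u)+J|\le x_0$. Lemma \ref{lem:mto} and Theorem \ref{thm:ballot} therefore give $c\le\rmE_\calL X\le C$. Since $\rmP_\calL(X\ge1)\ge(\rmE_\calL X)^2/\rmE_\calL X^2$, it remains to show that $\rmE_\calL[X(X-1)]\le C$.

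Let $v$ be a good individual of generation $k+1\le n$. By Lemma \ref{lem:mto}, the conditional mean number of its good descendants in generation $n$ is at most $e^{U(v)+J+x_0}P_k$, where
\[
 P_k=\sup_{z\in I_{k+1}}\rmP_\calL\big(z+\bar H_j-\bar H_{k+1}\in I_j,\ k<j\le n\big)\le\min\big(1,C(1+k)^Ce^{-J}\big).
\]
The inequality is \eqref{eq:upper} with $x=x_0(k+3)$.

Let $X_k$ count the ordered pairs of distinct good individuals of generation $n$ whose last common ancestor is in generation $k$. We condition first on generation $k+1$ and then on generation $k$. This gives
\begin{align*}
 \rmE_\calL X_k&\le Ce^{2J}P_k^2\;\rmE_\calL\sum_{|u|=k,\ u\text{ good}}\Big(\sum_{v\text{ child of }u}e^{U(v)}\Big)^2\\
 &=Ce^{2J}P_k^2\;\rmE_\calL\big[e^{T_k+\psi_{k+1}};\ \bar H_j\in I_j,\ j\le k\big].
\end{align*}
If $k\le n/2$, then on the last event $T_k+\psi_{k+1}\le\Lambda+x_0-d_k^\alpha$, and we use the second bound on $P_k$. If $k>n/2$, then on that event $T_k+\psi_{k+1}\le x_0-d_k^\alpha-J$. Its probability is at most $C(1+d_k)^Ce^{-J}$, by \eqref{eq:upper} on $[0,k]$ with $x=x_0(1+d_k)$, and we use $P_k\le1$. In both cases
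\[
 \rmE_\calL X_k\le C(1+d_k)^Ce^{-d_k^\alpha}.
\]
The sum over $k$ is bounded uniformly in $n$.
\end{proof}

We now use the first generations to raise this probability close to one.

\begin{proposition}\label{prop:reduction}
We have $\P(\calS)>0$. Let $r_n\ge1$ be a non-decreasing sequence such that $J_n^+-J_n=O_\P(r_n)$. Then $Z_n+J_n=O_\P(r_n)$ on $\calS$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:env}(i) and \ref{lem:up}, the sequence $(Z_n+J_n)_+$ is tight. Fix $\eta\in(0,1)$. By Lemmas \ref{lem:env}(i) and \ref{lem:low}, there are $c_0\in(0,1)$ and $C_0$ such that, for large $n$,
\begin{equation}\label{eq:pos}
 \P\big(\rmP_\calL(Z_n\ge-J_n-C_0r_n)\ge c_0\big)\ge1-\eta .
\end{equation}
In particular $\P(\calS)\ge c_0(1-\eta)$.

Let $\zeta_k$ be the size of generation $k$. Under $\P$ this is a Markov chain. We have $\P(\zeta_1=1)<1$. Otherwise $\rmE_\calL e^{-T_1}=1$ a.s., and Jensen's inequality together with $\E\xi_1=0$ would force $\sigma_Q=0$. So either the chain can jump from every positive state to $0$, or it is non-decreasing and can leave every positive state. In both cases the positive states are transient. We may thus fix $k$ such that $\E[(1-c_0)^{\zeta_k};\zeta_k>0]\le\eta$.

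Let $J_n'$ be $J_{n-k}$ computed in the shifted environment $(\calL_{k+j},j\ge1)$. Given $\calL$, the subtrees rooted in generation $k$ are independent, and \eqref{eq:pos} applies to the shifted environment. Hence, for large $n$,
\begin{equation}\label{eq:boost}
 \P\Big(\calS,\ Z_n<\min_{|u|=k}U(u)-J_n'-C_0r_n\Big)\le2\eta .
\end{equation}

It remains to compare $J_n'$ with $J_n$. Applying the upper bound to each of the finitely many subtrees shows that $(Z_n+J_n')_+$ is tight. If the event in \eqref{eq:pos} holds and $J'_n>J_n+C_0r_n+y$, then $\rmP_\calL(Z_n+J_n'>y)\ge c_0$. Therefore
\[
 \P(J_n'>J_n+C_0r_n+y)\le\eta+c_0^{-1}\P(Z_n+J_n'>y)\le2\eta
\]
for a large fixed $y$ and all large $n$. With \eqref{eq:boost}, this gives $Z_n+J_n\ge\min_{|u|=k}U(u)-2C_0r_n-y$ on $\calS$, outside an event of probability $4\eta$. As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:tight}}

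\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:env}(ii), Proposition \ref{prop:reduction} applies with some $r_n=o(\sqrt{\log n})$. Hence $Z_n=-J_n+o_\P(\sqrt{\log n})$ on $\calS$.

We check that conditioning on $\calS$ does not change the limit law of $J_n$. Fix $k$. By \eqref{eq:shift}, replacing $\xi_1,\dots,\xi_k$ by $0$ changes $J_n$ by an amount that is a.s.\ bounded in $n$. So $(J_n-\lambda_n)/\sqrt{\log n}$ is asymptotically independent of $(\calL_1,\dots,\calL_k)$. As $k\to\infty$, the variable $\rmP_\calL(\calS)$ is the $L^1$ limit of its conditional expectations given $(\calL_1,\dots,\calL_k)$. Thus Lemma \ref{lem:env}(ii) also holds under $\P(\,\cdot\,|\,\calS)$, and \eqref{eq:clt} follows. The statement on the variance is part of Theorem \ref{thm:wall}.

We may replace $\lambda_n$ by $\lambda\log n$ exactly when their difference is $o(\sqrt{\log n})$. If $\beta=0$, the difference vanishes and \eqref{eq:tail} holds. Let $\beta>0$. Since $\gamma$ is convex and finite on $\R$ and $\gamma(\beta)>\gamma(0)$, the ratio $(\gamma(\beta)-\gamma(b))/(\beta^2-b^2)$ lies between two positive constants for $b\in[0,\beta)$. Therefore
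\[
 c\int_0^{\log n}g(u)\,du\le\lambda\log n-\lambda_n\le C\int_0^{\log n}g(u)\,du,\qquad g(u)=\E(\xi_1^2;\,\xi_1^2>e^u).
\]
The function $g$ is non-increasing. So $\int_0^tg=o(\sqrt t)$ if and only if $g(t)=o(t^{-1/2})$, which is \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
The first statement follows from Lemma \ref{lem:env}(iii) and Proposition \ref{prop:reduction} with $r_n=1$.

Assume now that $\E|\xi_1|^{2+\delta}<\infty$, where we may take $\delta\le1$. By Major's theorem \cite{Maj}, there is a coupling in which $A_j-\sigma_AW_j=o(j^{1/(2+\delta)})$ a.s. By \eqref{eq:bend}, the difference $\Psi_{[1,N]}(f)-F^\beta_{\log N}$ is then a.s.\ bounded in $N$. With the Wasserstein bound of Theorem \ref{thm:wall}, this yields a coupling of $(\xi_1,\dots,\xi_N)$ with a standard Gaussian variable $\calN_n'$ such that
\[
 \Psi_{[1,N]}(f)=\gamma(\beta)\log n+\sqrt{\rho(\beta)\log n}\;\calN_n'+O_\P(1).
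\]
In the same way we couple $(-\xi_n,\dots,-\xi_{n-N+1})$, which determines $\Psi_{[1,N]}(\hat f_n)$, with a variable $\calN_n''$. These two families of $\xi_j$ are disjoint. Realizing the couplings with independent auxiliary randomness, we make $\calN'_n$ and $\calN_n''$ independent. Then \eqref{eq:expansion} holds with $\calN_n=-(\calN_n'+\calN_n'')/\sqrt2$.
\end{proof}

\appendix
\section{Joint fluctuations at several times}\label{sec:joint}

Half of the variance in \eqref{eq:clt} comes from the environment seen from time $0$, and half from the environment seen backwards from time $n$. This is reflected in the correlations.

\begin{theorem}
Assume \eqref{eq:H1}, \eqref{eq:H2} and $\E|\xi_1|^{2+\delta}<\infty$. Let $n_1,\dots,n_d$ be integers depending on $n$ such that $\frac{\log n_i}{\log n}\to a_i\in(0,\infty)$ and $\frac{\log(1+|n_i-n_j|)}{\log n}\to a_{ij}$. Under $\P(\,\cdot\,|\,\calS)$, the vector $\big((Z_{n_i}+\lambda\log n_i)/\sqrt{\log n}\big)_{i\le d}$ converges in law to a centered Gaussian vector with covariances
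\[
 \rho(\beta)\big(a_i\wedge a_j+(a_i\wedge a_j-a_{ij})_+\big).
\]
\end{theorem}

For example, if $\sigma_A>0$ and $a\in[0,1]$, the Gaussian terms at times $n$ and $n+\floor{n^a}$ have limiting correlation $1-a/2$.

\begin{proof}
As in the proof of Theorem \ref{thm:main}, it suffices to treat the variables $J_{n_i}$ under $\P$. Let $g$ be $f$ or one of the $\hat f_{n_i}$. For integers $1\le s\le t$ in its domain, put
\[
 \Phi_{[s,t]}(g)=\big(\Psi_{[s,t]}(g-g(s))-\gamma(\beta)\log(t/s)\big)\big/\sqrt{\log n}.
\]
This depends only on the increments of $g$ in $(s,t]$. By Doob's inequality, $R_t(g)$ and $g(t)/\sqrt t$ are bounded in $L^2$. So \eqref{eq:split} and \eqref{eq:shift} give $\Phi_{[r,t]}=\Phi_{[r,s]}+\Phi_{[s,t]}+o_\P(1)$, where the two terms on the right are independent. Here $\Gamma(t)=\gamma(\beta)\log t+O(1)$. We take $r=1$, apply Proposition \ref{prop:rwwall} and divide characteristic functions. This shows that
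\begin{equation}\label{eq:window}
 \Phi_{[s,t]}(g)\Rightarrow\calN\big(0,\rho(\beta)(u'-u)\big)\qquad\text{if }s=n^{u+o(1)},\ t=n^{u'+o(1)},\ 0\le u\le u'.
\end{equation}

Let $0=u_0<u_1<\dots$ list the distinct values of the $a_i$ and $a_{ij}$. Choose $\omega_n=n^{o(1)}$ such that the ratios $n_i/n^{a_i}$ and $(1+|n_i-n_j|)/n^{a_{ij}}$, as well as their inverses, are $o(\omega_n)$. Let $\Delta_l=[\floor{\omega_nn^{u_{l-1}}},\floor{n^{u_l}/\omega_n}]$. By \eqref{eq:window} the gaps between these windows are negligible, so
\[
 \frac{J_{n_i}-\lambda\log n_i}{\sqrt{\log n}}=\sum_{l\ge1:\,u_l\le a_i}\big(\Phi_{\Delta_l}(f)+\Phi_{\Delta_l}(\hat f_{n_i})\big)+o_\P(1).
\]

For each $l$, the relation $a_{ij}\le u_{l-1}$ is an equivalence relation on $\{i:a_i\ge u_l\}$. Suppose that $i$ and $j$ are equivalent, and let $s=\min\Delta_l$, so that $s\ge|n_i-n_j|$. On $\Delta_l\cap[2^ks,2^{k+1}s]$, the walls $\hat f_{n_i}-\hat f_{n_i}(s)$ and $\hat f_{n_j}-\hat f_{n_j}(s)$ differ by at most twice the largest oscillation of $A/\sigma_Q$ over $s$ consecutive steps, within a range of $C2^ks$ steps. By the inequalities of Rosenthal and Doob, this oscillation has $L^{2+\delta}$ norm at most $C2^{k/(2+\delta)}\sqrt s$. Lemma \ref{lem:stab}, rescaled by $s$, gives $\Phi_{\Delta_l}(\hat f_{n_i})-\Phi_{\Delta_l}(\hat f_{n_j})=o_\P(1)$.

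We keep one representative of each class at each level $l$. No $a_i$ or $a_{ij}$ lies strictly between $u_{l-1}$ and $u_l$. By the choice of $\omega_n$, the remaining terms therefore depend on disjoint sets of variables $\xi_k$ for large $n$. They are independent, with limits given by \eqref{eq:window}. The indices $i$ and $j$ share the forward terms with $u_l\le a_i\wedge a_j$, and the backward terms with $a_{ij}\le u_{l-1}<u_l\le a_i\wedge a_j$. Adding the variances of the shared terms gives the stated covariance.
\end{proof}

\end{document}
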